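\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\hpi}{\widehat{\boldsymbol\pi}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Invariant density and transition law in degenerate competing particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Brownian particle moves between two ballistic particles and collides with them. Franceschi, Ichiba, Karatzas and Raschel found the invariant density of the two gaps for symmetric collisions and increasing drifts. We find it for asymmetric collisions and all stable drifts, as a single integral of Gamma functions. When the ballistic particles have integer masses, as in the original model, we also compute the law of the system at every finite time, by applying a product of first-order differential operators to an integral of a theta series. The same operators give the invariant measure of $N$ particles with one diffusive rank and increasing drifts. Finally, we prove the conjecture of these authors on positive solutions of the stationary equation.
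\end{abstract}

\section{Introduction and main results}

\subsection{Degenerate competing particle systems}

Ichiba and Karatzas \cite{IK} studied three competing particles with drifts $\delta_1,\delta_2,\delta_3$ assigned by rank, of which only the middle one diffuses. Put $\lambda_1=2(\delta_2-\delta_1)$ and $\lambda_2=2(\delta_3-\delta_2)$. In a frame moving at speed $\delta_2$, the ranked positions $Y_1\ge Y_2\ge Y_3$ satisfy
\begin{equation}\label{eq:Y}
\begin{cases}
Y_1(t)=z_1-\frac12\lambda_1t+\ell_1(t),\\
Y_2(t)=z_2+W(t)-m_1\ell_1(t)+m_2\ell_2(t),\\
Y_3(t)=z_3+\frac12\lambda_2t-\ell_2(t),
\end{cases}
\end{equation}
with $m_1=m_2=1$. Here $W$ is a standard Brownian motion. The adapted, continuous, nondecreasing process $\ell_j$ starts from $0$ and grows only when $Y_j=Y_{j+1}$. Other values of the \emph{masses} $m_1,m_2\ge0$ describe asymmetric collisions.

With $r_j=m_j/(1+m_j)$ and $L_j=(1+m_j)\ell_j$, the gaps $G=Y_1-Y_2$ and $H=Y_2-Y_3$ form a degenerate reflected Brownian motion in $Q=[0,\infty)^2$:
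\begin{equation}\label{eq:GH}
\begin{cases}
G(t)=G(0)-\frac12\lambda_1t-W(t)+L_1(t)-r_2L_2(t),\\
H(t)=H(0)-\frac12\lambda_2t+W(t)-r_1L_1(t)+L_2(t).
\end{cases}
\end{equation}
We consider \eqref{eq:GH} for all real $r_1,r_2$ with $r_1r_2<1$. A probability measure $\bpi$ is called invariant if some solution has law $\bpi$ at all times. By Lemma~\ref{lem:BAR} below, this requires
\begin{equation}\label{eq:stable}
\kappa_1:=\lambda_2+r_1\lambda_1>0\quad\text{and}\quad\kappa_2:=\lambda_1+r_2\lambda_2>0.
\end{equation}
For the converse we recall a general result. Let the reflection matrix in an orthant be $R=I-\Pi$, where $\Pi$ has nonnegative entries, zero diagonal and spectral radius less than one. Then the Skorokhod problem is uniquely solvable \cite{HR}. If the input is a L\'evy process with mean $\mu$ and $R^{-1}\mu<0$, the reflected process has a unique invariant law and converges to it from every initial state \cite{KR}. Thus, for $r_1,r_2\ge0$, condition \eqref{eq:stable} describes exactly the ergodic range.

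Franceschi, Ichiba, Karatzas and Raschel \cite{FIKR} computed the Laplace transform and the density of $\bpi$ when $r_1=r_2=\frac12$ and $\lambda_1,\lambda_2>0$. The latter assumption is stronger than \eqref{eq:stable}. Dreyfus, Flin and Franceschi \cite{DFF} then obtained the Laplace transform for asymmetric collisions and classified its differential nature. They describe the bivariate inversion as difficult in general, and recover the densities on the boundary when certain parameters are integers. The case $r_1=r_2=0$ appears in \cite{KSBK}, and the transient case in \cite{Petit}. We know of no earlier formula for the bivariate density with general $r_1,r_2$, or for the law of the model of \cite{IK} at a fixed time.

\subsection{Main results}

Set $\Lambda=\lambda_1+\lambda_2$ and, whenever the denominators are nonzero,
\[
m_j=\frac{r_j}{1-r_j},\qquad s_j=\frac{\kappa_j}{1-r_j},\qquad
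\gamma=1+m_1+m_2=\frac{1-r_1r_2}{(1-r_1)(1-r_2)}.
\]
Then $s_1=\lambda_2+m_1\Lambda$ and $s_2=\lambda_1+m_2\Lambda$. For $\Lambda\ne0$, let
\begin{equation}\label{eq:param}
x(s)=\frac{s(\lambda_2-s)}{\Lambda},\qquad y(s)=-\frac{s(\lambda_1+s)}{\Lambda},\qquad e_s(u,v)=e^{x(s)u+y(s)v}.
\end{equation}
We also write $s^*=-\lambda_1-s$.

Two reductions simplify the statements. First, for $c>0$ the process $c\,(G,H)(t/c^2)$ solves \eqref{eq:GH} with parameters $\lambda_j/c$, so we may normalize the drift. Second,
\begin{equation}\label{eq:signs}
\kappa_j=\Lambda+(r_j-1)\lambda_j,\qquad (1-r_1)\kappa_2+(1-r_2)\kappa_1=(1-r_1r_2)\Lambda.
\end{equation}
Hence, under \eqref{eq:stable}, $r_1,r_2<1$ implies $\Lambda>0$. If $\Lambda\le0$, we may exchange the indices so that $r_1>1>r_2$ and $\lambda_1>0>\lambda_2$.

\medskip
\noindent{\bf A):} Our first result covers every invariant measure of \eqref{eq:GH}. Define
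\[
E_j(s)=\begin{cases}
\Gamma(s_j+1-s)\,\Gamma(m_j+1+s)&\text{if }r_j<1,\\
1&\text{if }r_j=1,\\
\bigl(\Gamma(s-s_j)\,\Gamma(-m_j-s)\bigr)^{-1}&\text{if }r_j>1.
\end{cases}
\]

\begin{theorem}[Invariant density, all parameters]\label{thm:density}
Let $r_1r_2<1$ and let $\bpi$ be invariant for \eqref{eq:GH}. Then $\bpi$ has a density $\varpi$, given as follows for $u,v>0$. In {\rm(i)} and {\rm(ii)}, the constant $C_0$ is fixed by $F(0)=\kappa_1\kappa_2/(1-r_1r_2)$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $\Lambda=1$, then
\begin{equation}\label{eq:main}
\varpi(u,v)=\frac1\pi\,\Im\int_{\R+\ii}sF(s)\,e_s(u,v)\dd s,\qquad F(s)=C_0E_1(s)E_2(-s).
\end{equation}
\item If $\Lambda=-1$ and $r_1>1$, then
\begin{gather*}
\varpi(u,v)=\frac1{2\pi\ii}\int_{\ii\R}F(s)\Bigl(s^*\,\frac{s^*-s_1}{s-s_1}\,e_{s^*}(u,v)-s\,e_s(u,v)\Bigr)\dd s,\\
F(s)=C_0\frac{\Gamma(s+1-s_1)\Gamma(s+1+m_2)}{\Gamma(s-m_1)\Gamma(s+s_2)}.
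\end{gather*}
\item If $\lambda_1=1=-\lambda_2$ and $r_1>1$, then, with $\mathrm B$ the Beta function,
\begin{gather*}
\varpi(u,v)=\frac{(1+m_1)e^{-u}h(u+v)+(1-e^{-u})h'(u+v)}{\gamma},\\
h(\rho)=\frac{e^{-(1+m_2)\rho}(1-e^{-\rho})^{-\gamma-1}}{\mathrm B(1+m_2,-\gamma)}.
\end{gather*}
\end{enumerate}
\end{theorem}

Every ergodic system \eqref{eq:Y} falls under (i), with
\begin{equation}\label{eq:fourgamma}
F(s)=\frac{\Gamma(s_1+1-s)\,\Gamma(m_2+1-s)\,\Gamma(s_2+1+s)\,\Gamma(m_1+1+s)}{\gamma\,\Gamma(s_1)\Gamma(s_2)\Gamma(m_1+1)\Gamma(m_2+1)}.
\end{equation}
For generic parameters, the residues turn \eqref{eq:main} into four series of exponentials, one for each Gamma factor in the numerator.

\medskip
\noindent{\bf B):} For integer masses we can go beyond the stationary regime. Let $\mathcal C=\{w\in\R^3:w_1>w_2>w_3\}$. For $w\in\mathcal C$ write $u=w_1-w_2$, $v=w_2-w_3$ and $\rho=u+v$. With $g_t$ the centered Gaussian density of variance $t$, set
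\begin{multline}\label{eq:q}
q_t(\xi,w)=\sum_{n\in\Z}\Bigl(e^{-n^2\Lambda\rho+n(\lambda_2u-\lambda_1v)}g_t(w_2+2n\rho-\xi)\\
-e^{(\lambda_2-n\Lambda)(n\rho-v)}g_t(w_2-2v+2n\rho-\xi)\Bigr).
\end{multline}
This is the classical image series for Brownian motion killed on two straight lines \cite{Anderson}. For $k\in\Z$, introduce
\begin{align*}
c_k&=k\bigl(\lambda_2+(m_1-k)\Lambda\bigr),& d_k&=(1,\,2k-m_1,\,0),\\
c'_k&=k\bigl(\lambda_1+(m_2-k)\Lambda\bigr),& d'_k&=(0,\,m_2-2k,\,-1),
\end{align*}
and the differential operator
\begin{equation}\label{eq:Pstar}
P^*=\prod_{k=0}^{m_1}(c_k+d_k\cdot\nabla)\prod_{k=0}^{m_2}(c'_k+d'_k\cdot\nabla).
\end{equation}
Let $\Delta_m(l)=\{(\alpha_0,\dots,\alpha_m)\in[0,\infty)^{m+1}:\sum\alpha_k=l\}$, with the measure $\mathrm d\alpha_1\cdots\mathrm d\alpha_m$ (a unit mass if $m=0$). This set is empty if $l<0$.

\begin{theorem}[Transition law]\label{thm:time}
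Let $m_1,m_2$ be nonnegative integers, $\lambda_1,\lambda_2\in\R$ and $z_1\ge z_2\ge z_3$. If $\Lambda<0$, assume $z_1>z_3$. For every $t>0$, the solution $Y(t)$ of \eqref{eq:Y} lies in $\mathcal C$ almost surely. Its law equals $P^*\Psi_t$ in the sense of distributions on $\mathcal C$, where
\begin{multline*}
\Psi_t(w)=\int_{\Delta_{m_1}(l_1)}\int_{\Delta_{m_2}(l_2)}e^{-\sum c_k\alpha_k-\sum c'_k\beta_k}\\
\times q_t\Bigl(z_2+\sum(2k-m_1)\alpha_k+\sum(m_2-2k)\beta_k,\,w\Bigr)\dd\beta\dd\alpha,
\end{multline*}
with $l_1=w_1-z_1+\frac12\lambda_1t$ and $l_2=z_3+\frac12\lambda_2t-w_3$.
\end{theorem}

For the model of \cite{IK,FIKR}, the density of $Y(t)$ on $\{l_1,l_2>0\}$ is therefore
\begin{multline*}
(\partial_1-\partial_2)(\partial_2-\partial_3)(\lambda_2+\partial_1+\partial_2)(\lambda_1-\partial_2-\partial_3)\\
\int_0^{l_1}\!\!\int_0^{l_2}e^{-\lambda_2\alpha-\lambda_1\beta}\,q_t(z_2+2\alpha-l_1-2\beta+l_2,w)\dd\beta\dd\alpha.
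\end{multline*}
The distributional derivatives also give the mass on the planes $l_j=0$, which comes from paths where one of the outer particles has not yet been hit.

\medskip
\noindent{\bf C):} Ichiba and Karatzas ask for extensions to $N\ge4$ particles. Let $N=m_1+m_2+1$ with integers $m_1,m_2\ge1$. Consider the ranked system $R_1\ge\dots\ge R_N$ with symmetric collisions in which only rank $m_1+1$ diffuses:
\begin{equation}\label{eq:N}
R_j(t)=R_j(0)+\delta_jt+\mathbf 1_{\{j=m_1+1\}}W(t)+\tfrac12\bigl(M_j(t)-M_{j-1}(t)\bigr).
\end{equation}
Here $M_0=M_N=0$, and $M_j$ is the Skorokhod regulator of $R_j-R_{j+1}$. Let $\bar\delta$, $\delta^+$ and $\delta^-$ be the means of all the drifts, of the first $m_1$, and of the last $m_2$. The stability condition $R^{-1}\mu<0$ for the gaps reads $\delta_1+\dots+\delta_j<j\bar\delta$ for $1\le j<N$. We call the drifts \emph{cohesive} if
\begin{equation}\label{eq:cohesive}
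\sum_{k\le j}\delta_k\le j\delta^+\quad(1\le j\le m_1),\qquad \sum_{k>N-j}\delta_k\ge j\delta^-\quad(1\le j\le m_2).
\end{equation}
This is automatic for $N=3$. For every $N$, increasing drifts are stable and cohesive. Put $\lambda_1=2(\delta_{m_1+1}-\delta^+)$ and $\lambda_2=2(\delta^--\delta_{m_1+1})$.

\begin{theorem}[$N$ particles]\label{thm:N}
Assume that the drifts are stable and cohesive. Under the unique invariant law of the gaps of \eqref{eq:N}, all gaps vanish except the two adjacent to the diffusive particle. These two have the density
\begin{equation}\label{eq:Ndensity}
\varpi=\frac{P^*\Theta}{N\,c_1\cdots c_{m_1}\,c'_1\cdots c'_{m_2}},\qquad
\Theta=\sum_{n\in\Z}\bigl(e_{n\Lambda}-e_{\lambda_2+n\Lambda}\bigr),
\end{equation}
where $P^*$ acts through $u=w_1-w_2$, $v=w_2-w_3$. If $\lambda_2/\Lambda\in\Z$, the quotient is understood as a limit in the parameters.
\end{theorem}

For three particles and all stable drifts, we obtain
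\[
\varpi=\frac1{3\lambda_1\lambda_2}(2\partial_u-\partial_v)(2\partial_v-\partial_u)(\partial_u+\lambda_1)(\partial_v+\lambda_2)\,\Theta.
\]
If $\lambda_1=\lambda_2=\lambda$, the series begins with $420\lambda^2(e^{-\lambda(6u+10v)}+e^{-\lambda(10u+6v)})$, in agreement with \cite{FIKR}. For $\lambda_1,\lambda_2>0$, the function $\Theta$ is Doob's probability that Brownian motion stays forever between two diverging lines \cite{Doob}. Related links between stationary densities and survival probabilities were found in nondegenerate wedges by Dieker and Moriarty \cite{DM}.

\medskip
\noindent{\bf D):} The stationary equation of \eqref{eq:GH} is
\begin{equation}\label{eq:PDE}
\begin{cases}
\mathcal G^*f:=(\partial_u-\partial_v)^2f+\lambda_1\partial_uf+\lambda_2\partial_vf=0,&u,v>0,\\
\mathcal B_1f:=\partial_uf-(2-r_1)\partial_vf+\lambda_1f=0,&u=0<v,\\
\mathcal B_2f:=\partial_vf-(2-r_2)\partial_uf+\lambda_2f=0,&v=0<u.
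\end{cases}
\end{equation}
The compensation method of \cite{FIKR} yields two linearly independent solutions $p,p'$ on $Q\setminus\{0\}$. It is conjectured in \cite[Sec.~6.4]{FIKR} that positivity singles out the invariant density among the combinations $Cp+C'p'$, and that this should follow from a uniqueness theorem for \eqref{eq:PDE}. We prove such a theorem, with no assumption at the corner or at infinity.

\begin{theorem}[Positive solutions]\label{thm:positive}
Let $0\le r_1,r_2<1$ and assume \eqref{eq:stable}. Every nonnegative solution $f\in C^2(Q\setminus\{0\})$ of \eqref{eq:PDE} is a constant multiple of $\varpi$. In particular, positivity of $Cp+C'p'$ determines $(C,C')$ up to a common positive factor.
\end{theorem}

Two questions are not settled here: the finite-time law for non-integer masses, and the invariant law of \eqref{eq:N} for non-cohesive drifts, where further gaps open.

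\medskip
\noindent{\bf Preview:} Section~\ref{sec:prelim} reduces the bivariate inversion to single integrals, as was done in the nondegenerate case in \cite{FK}. Section~\ref{sec:density} proves Theorem~\ref{thm:density}. Its first step computes the boundary Laplace transforms by the decoupling and difference-equation methods of \cite{FIKR,DFF}; we claim no novelty for these transforms in the ranges covered there. Section~\ref{sec:images} proves Theorem~\ref{thm:time} and can be read independently. Spreading images along half-lines to satisfy an oblique boundary condition is a classical device, see \cite{Keller}. The point here is that a fixed finite family of half-lines handles all the infinitely many reflections. Sections~\ref{sec:N} and~\ref{sec:positive} prove Theorems~\ref{thm:N} and~\ref{thm:positive}.

\section{Preliminary analytical results}\label{sec:prelim}

\subsection{The functional equation}

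Fix a solution of \eqref{eq:GH} with invariant law $\bpi$. Let $\hpi(x,y)=\E\,e^{-xG(0)-yH(0)}$ and
\[
\varphi_1(y)=\E\int_0^2e^{-yH(t)}\dd L_1(t),\qquad \varphi_2(x)=\E\int_0^2e^{-xG(t)}\dd L_2(t).
\]
The kernel is $K(x,y)=(x-y)^2+\lambda_1x+\lambda_2y$.

\begin{lemma}[Basic adjoint relationship]\label{lem:BAR}
We have $\bpi(\partial Q)=0$ and, for $\Re x,\Re y\ge0$,
\begin{equation}\label{eq:BAR}
K(x,y)\hpi(x,y)=(x-r_1y)\varphi_1(y)+(y-r_2x)\varphi_2(x).
\end{equation}
Moreover, $\varphi_1(0)=\kappa_2/(1-r_1r_2)$ and $\varphi_2(0)=\kappa_1/(1-r_1r_2)$, and both are positive.
\end{lemma}

\begin{proof}
Both gaps have quadratic variation $t$, so the occupation time formula gives $\bpi(\partial Q)=0$. Apply It\^o's formula to $e^{-xG-yH}$ on $[0,2]$. Since $r_1r_2<1$, there are $x,y>0$ with $x>r_1y$ and $y>r_2x$. At $(\varepsilon x,\varepsilon y)$ the two boundary terms have the same sign, so we may take expectations and obtain \eqref{eq:BAR}. Dividing by $\varepsilon$ and letting $\varepsilon\downarrow0$ shows that $\varphi_j(0)<\infty$. Hence \eqref{eq:BAR} holds in general. The same limit in an arbitrary direction gives $\lambda_1=\varphi_1(0)-r_2\varphi_2(0)$ and $\lambda_2=\varphi_2(0)-r_1\varphi_1(0)$, whence the stated values.

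Suppose that $\varphi_1(0)=0$, so that $L_1(2)=0$ almost surely. With positive probability, $H(0)-\frac12\lambda_2t+W(t)$ stays positive on $[0,2]$ and $G(0)-\lambda_1-W(2)<0$. On this event $L_2(2)=0$ and $G(2)<0$, which is impossible. The argument for $\varphi_2(0)$ is symmetric.
\end{proof}

\subsection{Study of the kernel}

Let $\Lambda\ne0$. The parabola $K=0$ is parametrized by \eqref{eq:param}, with $s=x-y$. We have $y(s^*)=y(s)$, $x(\lambda_2-s)=x(s)$ and
\begin{equation}\label{eq:mod}
|e_s(u,v)|=e^{(u+v)\Re y(s)+u\Re s}=e^{(u+v)\Re x(s)-v\Re s}.
\end{equation}
On the parabola, $x-r_1y=s\,a(s)/\Lambda$ and $y-r_2x=-s\,b(s)/\Lambda$, where
\[
a(s)=\kappa_1-(1-r_1)s,\qquad b(s)=\kappa_2+(1-r_2)s.
\]
Write $\psi_1(s)=\varphi_1(y(s))$ and $\psi_2(s)=\varphi_2(x(s))$. Lemma~\ref{lem:BAR} gives
\begin{equation}\label{eq:curve}
a(s)\psi_1(s)=b(s)\psi_2(s)\qquad\text{if }\Re x(s),\Re y(s)\ge0,
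\end{equation}
and both sides equal $\kappa_1\kappa_2/(1-r_1r_2)$ at $s=0$.

For $y\in\ii\R\setminus\{0\}$, the equation $y(s)=y$ reads $s^2+\lambda_1s+\Lambda y=0$. It has no imaginary root, and its roots are asymptotic to $\pm\sqrt{-\Lambda y}$ for large $|y|$. So there is always exactly one root on each side of $\ii\R$. Let $\mathcal H_1$ be the curve traced by the left root, oriented by increasing $\Im y$. Likewise, let $\mathcal H_2$ be traced by the right root of $x(s)=x\in\ii\R$, oriented by increasing $\Im x$. These are branches of possibly degenerate hyperbolas, with asymptotes of slopes $\pm1$ and vertices $\min(0,-\lambda_1)$ and $\max(0,\lambda_2)$. If $\Lambda>0$, then $\mathcal H_1$ runs upwards and $\mathcal H_2$ downwards. If $\Lambda<0$, both orientations are reversed.

\subsection{An inversion formula}

\begin{lemma}[Reduction to single integrals]\label{lem:inv}
If $\Lambda=\pm1$, then $\bpi$ has the density
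\begin{equation}\label{eq:inv}
\varpi=-\frac1{2\pi\ii}\Bigl(\int_{\mathcal H_1}s\,a(s)\psi_1(s)e_s\dd s+\int_{\mathcal H_2}s\,b(s)\psi_2(s)e_s\dd s\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi_1,\chi_2\in C_c^\infty(0,\infty)$ and $X_j(x)=\int e^{xu}\chi_j(u)\dd u$. These entire functions decrease rapidly in $\Re x\le0$. By Fourier inversion,
\[
\int\chi_1(u)\chi_2(v)\dd\bpi=\frac1{(2\pi\ii)^2}\iint_{(\ii\R)^2}\hpi(x,y)X_1(x)X_2(y)\dd x\dd y.
\]
Since $\Lambda\neq0$, we may use $\sigma=\Im(x-y)$ and $\theta=\Im(\lambda_1x+\lambda_2y)$ as linear coordinates on $(\ii\R)^2$. There $K=-\sigma^2+\ii\theta$, so $(|x|+|y|)/|K|\le C(1+|\theta|^{-1/2})$. The two terms of $\hpi$ given by \eqref{eq:BAR} may therefore be integrated separately.

In the first term, fix $y\neq0$ and close the $x$-contour to the left. The only pole is $x(s)$ with $s\in\mathcal H_1$ and $y(s)=y$. Along $\mathcal H_1$ we have $\mathrm dy/\partial_xK=-\mathrm ds/\Lambda$. In the second term, fix $x\neq0$ and close the $y$-contour to the left. The only pole is $y(s)$ with $s\in\mathcal H_2$, and $\mathrm dx/\partial_yK=\mathrm ds/\Lambda$. We obtain the right-hand side of \eqref{eq:inv} with $X_1(x(s))X_2(y(s))$ in place of $e_s$. By \eqref{eq:mod}, $e_s$ decays exponentially on both curves, locally uniformly in $u,v>0$. Fubini's theorem and $\bpi(\partial Q)=0$ complete the proof.
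\end{proof}

\section{Bivariate density via Tutte's invariants}\label{sec:density}

\subsection{The case \texorpdfstring{$\Lambda=1$}{Lambda=1}}

Let $E(s)=E_1(s)E_2(-s)$, and let $\Sigma$ be the strip $-\lambda_1/2\le\Re s\le\lambda_2/2$, of width $\frac12$.

\begin{lemma}[Decoupling function]\label{lem:dec}
The function $E/a$ is invariant under $s\mapsto s^*$, and $E/b$ under $s\mapsto\lambda_2-s$. The function $E$ has only real poles, has no zero in $\Sigma$, and satisfies $0<E(0)<\infty$. For fixed $\eta>0$, uniformly in $|\Im s|\ge\eta$,
\begin{equation}\label{eq:stirling}
|E_j(s)|\asymp|s|^{s_j+m_j+1}e^{\mp\pi|\Im s|},
\end{equation}
with the upper sign if $r_j<1$ and the lower sign if $r_j>1$.
\end{lemma}

\begin{proof}
Suppose $r_1\ne1$, and recall that $s_1-\lambda_2=m_1$ and $s_1+\lambda_1=m_1+1$. The map $s\mapsto\lambda_2-s$ exchanges the two Gamma factors of $E_1$. Up to a constant, $E_1/a$ equals
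\[
\Gamma(s_1-s)\Gamma(m_1+1+s)\quad\text{or}\quad\bigl(\Gamma(s+1-s_1)\Gamma(-m_1-s)\bigr)^{-1},
\]
and $s\mapsto s^*$ exchanges these factors. If $r_1=1$, both $E_1$ and $a$ are constant. Exchanging the indices and replacing $s$ by $-s$ treats $E_2(-s)$. This proves the invariances.

The function $E_1$ has zeros only if $r_1>1$. Then $s_1<0$ and $m_1<-1$, so $s_1<\min(0,-\lambda_1)$ and $-m_1>\max(0,\lambda_2)$. The zeros lie in $(-\infty,s_1]\cup[-m_1,\infty)$, outside $\Sigma$. The same reasoning applies to $E_2(-s)$. At $s=0$, all Gamma factors have positive arguments. Finally, \eqref{eq:stirling} follows from the reflection formula and Stirling's formula.
\end{proof}

\begin{proposition}[Laplace transforms]\label{prop:lap}
With $F$ as in \eqref{eq:main}, we have $a\psi_1=F$ on $\{\Re y(s)\ge0\}$ and $b\psi_2=F$ on $\{\Re x(s)\ge0\}$.
\end{proposition}

\begin{proof}
For $s=\sigma+\ii\tau$, let
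\[
U_1=\{\Re y(s)>0\}=\{\tau^2>\sigma(\sigma+\lambda_1)\},\quad U_2=\{\Re x(s)>0\}=\{\tau^2>\sigma(\sigma-\lambda_2)\}.
\]
By \eqref{eq:curve}, $a\psi_1$ and $b\psi_2$ define one holomorphic function $\widetilde F$ on $U_1\cup U_2$, with $|\widetilde F(s)|\le C(1+|s|)$. If $s\in\Sigma$, then $\sigma$ lies between $0$ and $-\lambda_1/2$, or between $0$ and $\lambda_2/2$. Thus $\Sigma\setminus\{0\}\subset U_1\cup U_2$, whatever the signs of $\lambda_1,\lambda_2$. Except possibly for the point $0$, the left edge of $\Sigma$ lies in $U_1$ and the right edge in $U_2$.

By Lemma~\ref{lem:dec}, $J=\widetilde F/E$ is holomorphic near $\Sigma\setminus\{0\}$ and bounded on its bounded subsets. It satisfies $J(s)=J(s^*)$ on $U_1$ and $J(s)=J(\lambda_2-s)$ on $U_2$. These symmetries extend $J$ from $\Sigma$ to a $1$-periodic function on the plane. The possible singularities at the images of $0$ are removable, so the extension is entire.

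If $r_1,r_2<1$, then $s_1+s_2=\gamma>0$, and \eqref{eq:stirling} gives $J=O(|\tau|^{-2\gamma}e^{2\pi|\tau|})$. Otherwise it gives $J=O(|\tau|^Ce^{\pi|\tau|})$. In both cases $J=o(e^{2\pi|\tau|})$, so all nonconstant Fourier coefficients of $J$ vanish. Every component of $U_1$ and of $U_2$ meets the interior of $\Sigma$. Hence $\widetilde F$ is a constant multiple of $E$. Letting $s\to0$ along $\ii\R$ identifies the constant, and continuity extends the identities to the closures.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}\,{\rm(i)}]
Both integrands in \eqref{eq:inv} equal $sF(s)e_s$. The closed real segment between the two vertices lies in $\overline U_1\cup\overline U_2$, so it contains no pole of $F$. If one $r_j$ exceeds $1$, the other is less than $1$. So \eqref{eq:stirling} shows that $F$ is always polynomially bounded on $|\Im s|\ge1$.

By \eqref{eq:mod}, $|e_s|\le e^{u\Re s}$ to the left of $\mathcal H_1$, and $|e_s|\le e^{-v\Re s}$ to the right of $\mathcal H_2$. In both regions $|\Im s|\le|\Re s|+C$. We may thus deform $\mathcal H_1+\mathcal H_2$ into $\R-\ii$, oriented to the right, together with $\R+\ii$, oriented to the left. This gives
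\begin{equation}\label{eq:twolines}
\varpi=\frac1{2\pi\ii}\Bigl(\int_{\R+\ii}-\int_{\R-\ii}\Bigr)sF(s)e_s\dd s.
\end{equation}
The two integrals are complex conjugates, and \eqref{eq:main} follows.
\end{proof}

\subsection{The cases \texorpdfstring{$\Lambda\le0$}{Lambda<=0}}

Here $r_1>1>r_2$ and $\lambda_1>0>\lambda_2$. Thus $s_1<0<s_2$, $m_1<-1<m_2$ and $\gamma<0$. Monotonicity now replaces the growth estimate.

\begin{lemma}\label{lem:mono}
Let $\psi,\widetilde\psi$ be positive functions on $(0,\infty)$. Assume that $\psi$ is nonincreasing and that $\widetilde\psi(s)\sim Cs^\beta$ at infinity, with $C>0$. If $J=\psi/\widetilde\psi$ is $1$-periodic, then it is constant.
\end{lemma}

\begin{proof}
For $s<s'$ we have $J(s')/J(s)=\lim_n\psi(s'+n)/\psi(s+n)\le1$. A monotone periodic function is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}\,{\rm(ii)}]
The functions $x(s)=s(s-\lambda_2)$ and $y(s)=s(s+\lambda_1)$ are positive and increasing for $s>0$, and $y(\lambda_2-s)=y(s+1)$. Apply \eqref{eq:curve} at $s$ and at $\lambda_2-s$, and eliminate $\psi_2$:
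\[
\frac{\psi_1(s+1)}{\psi_1(s)}=\frac{a(s)\,b(\lambda_2-s)}{b(s)\,a(\lambda_2-s)}=\frac{(s-s_1)(s+1+m_2)}{(s+s_2)(s-m_1)}.
\]
The function $F/a$ satisfies the same recurrence and is asymptotic to $Cs^{2\gamma}$. By Lemma~\ref{lem:mono} and the value at $0$, we have $a\psi_1=b\psi_2=F$ on $(0,\infty)$. By analytic continuation, $b\psi_2=F$ on $\mathcal H_2$ and $a\psi_1=F$ on $\mathcal H_1^*=\{s^*:s\in\mathcal H_1\}$. Substitute $s\mapsto s^*$ in the first integral of \eqref{eq:inv}. With both curves oriented upwards,
\[
2\pi\ii\,\varpi=\int_{\mathcal H_1^*}s^*\frac{a(s^*)}{a(s)}F(s)e_{s^*}\dd s-\int_{\mathcal H_2}sF(s)e_s\dd s.
\]
Both curves lie in $\Re s\ge0$, where $F/a$ is holomorphic and polynomially bounded. Between $\ii\R$ and $\mathcal H_2$ we have $\Re x(s)\le0$, and $\Re x(s)\le-\frac12|s|^2+C|s|$ when $\Re s\le|s|/2$. By \eqref{eq:mod}, $e_s$ decays exponentially in this region. The same holds for $e_{s^*}$ between $\ii\R$ and $\mathcal H_1^*$, using $y$ instead of $x$. Moving both curves to $\ii\R$ gives the formula.
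\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}\,{\rm(iii)}]
Now $K=s(s+1)$ with $s=x-y$. On $s=0$, equation \eqref{eq:BAR} shows that $\varphi_1$ and $\varphi_2$ are proportional. Write $\varphi_j=\varphi_j(0)\varphi$. Then \eqref{eq:BAR} becomes
\begin{equation}\label{eq:zero}
\gamma\,s(s+1)\hpi(x,y)=(x+m_1s)\varphi(y)-(y-m_2s)\varphi(x).
\end{equation}
On $s=-1$ we obtain $(x-m_1)\varphi(x+1)=(x+1+m_2)\varphi(x)$. By Lemma~\ref{lem:mono},
\[
\varphi(x)=\frac{\mathrm B(x+1+m_2,-\gamma)}{\mathrm B(1+m_2,-\gamma)}=\int_0^\infty e^{-x\rho}h(\rho)\dd\rho.
\]
To transform the proposed density, integrate over $u\in(0,\rho)$ at fixed $\rho=u+v$, then integrate by parts in $\rho$. No boundary term appears, since $\rho h(\rho)\to0$ at $0$. The Laplace transform of $\gamma\varpi$ is
\[
(1+m_1)\frac{\varphi(y)-\varphi(x+1)}{s+1}+\frac{y\varphi(y)-x\varphi(x)}s-\frac{y\varphi(y)-(x+1)\varphi(x+1)}{s+1}.
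\]
Eliminating $\varphi(x+1)$ by the recurrence gives the value of $\gamma\hpi$ in \eqref{eq:zero}.
\end{proof}

\section{Transition law via the method of images}\label{sec:images}

In this section $m_1,m_2$ are nonnegative integers. Let $O=\R^3$ if $\Lambda\ge0$, and $O=\{z:z_1>z_3\}$ if $\Lambda<0$. Let $\mathcal E$ be the space of smooth functions on $O$ that vanish outside $\{z_1\le M,\ z_3\ge-M\}$ for some $M$.

\subsection{Reflections and first-order operators}

Put $A_k=c_k-d_k\cdot\nabla$ and $B_k=c'_k-d'_k\cdot\nabla$ for $k\in\Z$. These operators commute and are bijections of $\mathcal E$, with
\begin{equation}\label{eq:ray}
A_k^{-1}f(z)=\int_0^\infty e^{-c_k\alpha}f(z+\alpha d_k)\dd\alpha,\qquad
B_k^{-1}f(z)=\int_0^\infty e^{-c'_k\beta}f(z+\beta d'_k)\dd\beta.
\end{equation}
Indeed, the half-lines stay in $O$ and eventually leave the support of $f$. The operator
\[
P=A_0\cdots A_{m_1}B_0\cdots B_{m_2}
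\]
has formal adjoint \eqref{eq:Pstar}. Define two involutions of $\mathcal E$ by
\[
S_1f(z)=e^{\lambda_1(z_1-z_2)}f(z_1,2z_1-z_2,z_3),\qquad S_2f(z)=e^{\lambda_2(z_2-z_3)}f(z_1,2z_3-z_2,z_3).
\]
They generate an infinite dihedral group $\mathcal W$. We write $\epsilon(S)=(-1)^n$ if $S$ is a word of length $n$. The substitution $z\mapsto(-z_3,-z_2,-z_1)$, together with the exchange of the parameter indices, interchanges $A_k$ with $B_k$ and $S_1$ with $S_2$.

\begin{lemma}[Conjugation]\label{lem:conj}
For all $k\in\Z$,
\[
S_1A_kS_1=A_{m_1+1-k},\quad S_2A_kS_2=A_{m_1-k},\quad S_2B_kS_2=B_{m_2+1-k},\quad S_1B_kS_1=B_{m_2-k}.
\]
In particular, $A_0^{-1}P$ commutes with $S_1$, and $B_0^{-1}P$ commutes with $S_2$.
\end{lemma}

\begin{proof}
We have $A_k=c_k-\partial_1+(m_1-2k)\partial_2$. Conjugation by $S_1$ sends $(\partial_1,\partial_2)$ to $(\partial_1+2\partial_2+\lambda_1,\,-\partial_2-\lambda_1)$. Conjugation by $S_2$ sends it to $(\partial_1,\,\lambda_2-\partial_2)$. The first two identities thus reduce to
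\[
c_{m_1+1-k}=c_k-(m_1+1-2k)\lambda_1,\qquad c_{m_1-k}=c_k+(m_1-2k)\lambda_2.
\]
These follow from $c_k=-k\lambda_1+k(m_1+1-k)\Lambda=k\lambda_2+k(m_1-k)\Lambda$. The other two identities are symmetric.
\end{proof}

Since $P^{-1}$ is not local, the images of a function could contribute inside $\mathcal C$. The next lemma shows that they do not.

\begin{lemma}[Images vanish on the chamber]\label{lem:support}
If $f\in C_c^\infty(\mathcal C)$ and $S\in\mathcal W$ is not the identity, then $P^{-1}SPf=0$ on $\overline{\mathcal C}\cap O$.
\end{lemma}

\begin{proof}
By symmetry, assume that $S=S_1S_2S_1\cdots$ has length $n\ge1$. Then $Sf$ is supported in
\[
\{(n-1)(z_1-z_3)<z_2-z_1<n(z_1-z_3)\}.
\]
The linear form $\theta(z)=z_2-z_1-(n-1)(z_1-z_3)$ is positive on this set and nonpositive on $\overline{\mathcal C}$.

By Lemma~\ref{lem:conj}, conjugation by $S_1S_2$ sends $A_k$ to $A_{k+1}$ and $B_k$ to $B_{k-1}$. Also $S_1PS_1=A_1\cdots A_{m_1+1}B_0\cdots B_{m_2}$. Therefore
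\[
SPS^{-1}=\prod_{k=0}^{m_1}A_{k+\lceil n/2\rceil}\prod_{k=0}^{m_2}B_{k-\lfloor n/2\rfloor}.
\]
Cancel the common factors in $P^{-1}SPf=P^{-1}(SPS^{-1})Sf$. The remaining inverses are among the $A_k^{-1}$ with $0\le2k\le n-1$ and the $B_{m_2-k}^{-1}$ with $0\le2k\le n-2$. They act on a combination of derivatives of $Sf$, which is supported in $\{\theta>0\}$. For these respective indices,
\[
\theta(d_k)=2k-m_1-n<0,\qquad\theta(d'_{m_2-k})=2k-m_2-(n-1)<0.
\]
Starting from $\overline{\mathcal C}$, the integrals \eqref{eq:ray} therefore never reach $\{\theta>0\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:time}}

\emph{Step 1: the free evolution.} Fix $f\in C_c^\infty(\mathcal C)$ and set
\[
\phi=\sum_{S\in\mathcal W}\epsilon(S)\,SPf,
\]
a function on all of $\R^3$. With $T=S_1S_2$, the elements of $\mathcal W$ are $T^n$ and $T^nS_2$, for $n\in\Z$. In the notation of \eqref{eq:q}, induction on $|n|$ gives, for any function $f_0$,
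\begin{equation}\label{eq:unfold}
\begin{aligned}
(T^nf_0)(w_1,w_2+2n\rho,w_3)&=e^{-n^2\Lambda\rho+n(\lambda_2u-\lambda_1v)}f_0(w),\\
(T^nS_2f_0)(w_1,w_2-2v+2n\rho,w_3)&=e^{(\lambda_2-n\Lambda)(n\rho-v)}f_0(w).
\end{aligned}
\end{equation}
On the support of $\phi$, the pair $(w_1,w_3)$ stays in a compact subset of $\{\rho>0\}$. So the sum is locally finite and $\phi$ is smooth. By \eqref{eq:unfold}, each derivative of $\phi$ is $O\bigl(\exp(-\Lambda w_2^2/(4\rho)+C|w_2|)\bigr)$. It follows that
\[
V_t\phi(z)=\E\,\phi\bigl(z_1-\tfrac12\lambda_1t,\ z_2+W(t),\ z_3+\tfrac12\lambda_2t\bigr)
\]
is smooth on $[0,\infty)\times O$. For $\Lambda<0$, this uses $\rho=z_1-z_3+|\Lambda|t/2$, which gives $|\Lambda|/(4\rho)<1/(2t)$. Moreover $V_t\phi\in\mathcal E$, with $M$ locally bounded in $t$, and
\[
\partial_tV_t\phi=\mathcal AV_t\phi,\qquad\mathcal A=\tfrac12(\partial_2^2-\lambda_1\partial_1+\lambda_2\partial_3).
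\]
Completing the square in the Gaussian integral shows that $V_t$ commutes with $S_1$ and $S_2$. Since $S_j\phi=-\phi$, we get $S_jV_t\phi=-V_t\phi$.

\smallskip
\emph{Step 2: the backward equation.} Let $U(t,\cdot)=P^{-1}V_t\phi$. Then $U$ is smooth and $\partial_tU=\mathcal AU$. By Lemma~\ref{lem:conj}, the function $A_0U=(A_0^{-1}P)^{-1}V_t\phi$ changes sign under $S_1$. But $S_1$ does not change values on the plane $z_1=z_2$, so $A_0U$ vanishes there. The same argument applies to $B_0U$ and $S_2$. As $c_0=c_0'=0$, we obtain
\[
d_0\cdot\nabla U=0\ \text{ on }\{z_1=z_2\},\qquad d'_0\cdot\nabla U=0\ \text{ on }\{z_2=z_3\}.
\]
At a given point, $P^{-1}\phi$ is an integral over a compact set, which meets only finitely many images. Lemma~\ref{lem:support} thus yields $U(0,\cdot)=f$ on $\overline{\mathcal C}\cap O$.

The collision term in \eqref{eq:Y} is exactly $d_0\ell_1+d'_0\ell_2$. The process stays in $\overline{\mathcal C}$, and if $\Lambda<0$ it also satisfies $Y_1-Y_3\ge z_1-z_3>0$. On this closed subset of $O$, the function $U$ has compact support, uniformly for times in $[0,t]$. By It\^o's formula, $U(t-r,Y(r))$, $0\le r\le t$, is a martingale. Hence
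\[
\E f(Y(t))=P^{-1}V_t\phi(z).
\]

\smallskip
\emph{Step 3: the kernel.} By \eqref{eq:unfold} with $f_0=Pf$, for $\zeta\in O$,
\[
V_t\phi(\zeta)=\int q_t(\zeta_2,w)\,Pf(w)\dd w_2,\qquad w_1=\zeta_1-\tfrac12\lambda_1t,\quad w_3=\zeta_3+\tfrac12\lambda_2t,
\]
the integral being restricted to $w\in\mathcal C$. Apply \eqref{eq:ray}, with $\zeta=z+\sum\alpha_kd_k+\sum\beta_kd'_k$, and replace the variables $\alpha_0,\beta_0$ by $w_1,w_3$. The Jacobian has modulus $1$, and $\sum\alpha_k=l_1$, $\sum\beta_k=l_2$. We obtain $\E f(Y(t))=\int_{\mathcal C}\Psi_t\,Pf\dd w$, as claimed.

\smallskip
\emph{Step 4: no mass on the boundary.} Suppose that $Y_1(t)=Y_2(t)$. For $r<t$ and every $j$, we have $Y_j(r)\le Y_1(r)\le Y_1(t)+\frac12\lambda_1(t-r)$. If $Y_2(t)>Y_3(t)$, then $\ell_2$ is constant near $t$, so $W(t)-W(r)\ge Y_2(t)-Y_2(r)$ for $r$ close to $t$. If $Y_2(t)=Y_3(t)$, use instead that $m_1Y_1+Y_2+m_2Y_3-W$ is affine in time. In either case $W(t)-W(r)\ge-C(t-r)$ for all $r<t$ close to $t$. This event is null by the law of the iterated logarithm. The other face is symmetric.\qed

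\section{Systems of \texorpdfstring{$N$}{N} particles}\label{sec:N}

\begin{proof}[Proof of Theorem~\ref{thm:N}]
Let $Y$ solve \eqref{eq:Y}. Define $R_j(t)-\delta_{m_1+1}t$ to be $Y_1(t)$, $Y_2(t)$ or $Y_3(t)$, according as $j\le m_1$, $j=m_1+1$ or $j>m_1+1$. Then \eqref{eq:N} holds with
\begin{align*}
\tfrac12M_j(t)&=j\ell_1(t)+\Bigl(j\delta^+-\sum_{k\le j}\delta_k\Bigr)t,&&1\le j\le m_1,\\
\tfrac12M_{N-j}(t)&=j\ell_2(t)+\Bigl(\sum_{k>N-j}\delta_k-j\delta^-\Bigr)t,&&1\le j\le m_2.
\end{align*}
These processes are nondecreasing by \eqref{eq:cohesive}. Each grows only when its gap vanishes, because $M_{m_1}=2m_1\ell_1$, $M_{m_1+1}=2m_2\ell_2$, and the other gaps are identically zero. So this is the solution of the Skorokhod problem.

By stability, $s_1=2N(\delta^--\bar\delta)$ and $s_2=2N(\bar\delta-\delta^+)$ are positive. Thus \eqref{eq:stable} holds and $\Lambda>0$. Starting the gaps of $Y$ from $\bpi$ produces an invariant law for the gaps of \eqref{eq:N}, and it is the only one by \cite{KR}.

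It remains to evaluate \eqref{eq:twolines}. Both sides of \eqref{eq:Ndensity} scale in the same way, so take $\Lambda=1$. Since \eqref{eq:main} is continuous in the drifts, we may assume $\lambda_2\notin\Z$. A direct computation gives $P^*e_s=\mathcal P(s)e_s$, where
\[
\mathcal P(s)=\prod_{k=0}^{m_1}(k+s)(s_1-k-s)\prod_{k=0}^{m_2}(k-s)(s_2-k+s)
=\frac{E_1(s)E_2(-s)}{\Gamma(s)\Gamma(-s)\Gamma(\lambda_2-s)\Gamma(\lambda_1+s)}.
\]
By the reflection formula,
\[
sF(s)=-\frac{\pi^2C_0\,\mathcal P(s)}{\sin(\pi s)\,\sin(\pi(\lambda_2-s))}.
\]
The factor $e_s$ has Gaussian decay in $|\Im s|\le1$. So \eqref{eq:twolines} is minus the sum of the residues at $\Z$ and $\lambda_2+\Z$, that is,
\[
\varpi=\frac{\pi C_0}{\sin(\pi\lambda_2)}\sum_{n\in\Z}\bigl(\mathcal P(n)e_n-\mathcal P(\lambda_2+n)e_{\lambda_2+n}\bigr)=C_0\Gamma(\lambda_1)\Gamma(\lambda_2)\,P^*\Theta.
\]
By \eqref{eq:fourgamma}, $C_0^{-1}=N\,m_1!\,m_2!\,\Gamma(s_1)\Gamma(s_2)$. Finally, $c_1\cdots c_{m_1}=m_1!\,\Gamma(s_1)/\Gamma(\lambda_2)$ and $c'_1\cdots c'_{m_2}=m_2!\,\Gamma(s_2)/\Gamma(\lambda_1)$. This gives \eqref{eq:Ndensity}.
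\end{proof}

\section{Positive solutions of the stationary equation}\label{sec:positive}

Assume $0\le r_1,r_2<1$ and \eqref{eq:stable}. Then $\bpi$ exists, and by \eqref{eq:signs} we may take $\Lambda=1$. Formula \eqref{eq:twolines} extends $\varpi$ to a real-analytic function on the half-plane $\rho=u+v>0$.

\begin{lemma}[Properties of the density]\label{lem:prop}
The function $\varpi$ solves \eqref{eq:PDE} and is positive on $Q\setminus\{0\}$. Moreover, $(1+\rho)\varpi\to0$ uniformly in $Q$ as $\rho\to0$ or $\rho\to\infty$.
\end{lemma}

\begin{proof}
Each $e_s$ satisfies $\mathcal G^*e_s=0$. On $u=0$ we have $\mathcal B_1e_s=-s^*a(s^*)e^{y(s)v}$. So the integrand of $\mathcal B_1\varpi$ in \eqref{eq:twolines} is
\[
-s\,a(s)\,s^*a(s^*)\,(F/a)(s)\,e^{y(s)v}.
\]
It is invariant under $s\mapsto s^*$. Its integrals over $\R+\ii$ and $\R-\ii$ are therefore equal, and $\mathcal B_1\varpi=0$. The other boundary condition is symmetric.

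In the coordinates $(u,\rho)$, we have $\mathcal G^*=\partial_u^2+\lambda_1\partial_u+\partial_\rho$, a parabolic operator with time $-\rho$. If $\varpi\ge0$ had an interior zero, the strong maximum principle \cite[Ch.~3]{PW} would make it vanish on an open set, hence everywhere by analyticity. At a zero on an open half-axis, the tangential derivative would vanish, and the boundary condition would give $\nabla\varpi=0$. Neither half-axis is tangent to a line of constant $\rho$, so this contradicts the parabolic Hopf lemma \cite[Ch.~3]{PW}.

For small $\rho$, move the contour in \eqref{eq:main} to $\Im s=\tau:=\pi/\rho$. For $s=\sigma+\ii\tau$, estimate \eqref{eq:stirling} bounds the integrand by
\[
C|s|^{2\gamma+2}\exp\bigl(-2\pi\tau+\rho\tau^2-\rho\sigma^2+C\rho|\sigma|\bigr).
\]
Thus $\varpi=O(\rho^{-C}e^{-\pi^2/\rho})$. For large $\rho$, note that the poles of $F$ lie on two closed half-lines disjoint from $[\min(0,-\lambda_1),\max(0,\lambda_2)]$. On them $x(s),y(s)<0$. Deform \eqref{eq:twolines} into the boundaries of thin neighborhoods of these half-lines. There $F$ is polynomially bounded and $\Re x(s),\Re y(s)\le-c(1+|s|^2)$ for some $c>0$. Hence $\varpi=O(e^{-c\rho})$.
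\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Put $\omega=f/\varpi\ge0$, $\Phi(t)=t/(1+t)$ and $\widetilde f=\varpi\,\Phi(\omega)$. Then $0\le\widetilde f\le\varpi$. Let $D=\partial_u-\partial_v$. Since $f$ and $\varpi$ both solve \eqref{eq:PDE}, the chain rule gives
\[
\mathcal G^*\widetilde f=\varpi\,\Phi''(\omega)(D\omega)^2\le0,\qquad\mathcal B_1\widetilde f=0,\qquad\mathcal B_2\widetilde f=0.
\]
Let $\chi\in C_c^\infty(0,\infty)$, and note that $D$ annihilates $\chi(u+v)$. Integrate by parts in $Q$, use the boundary conditions, and integrate by parts along the axes:
\[
\int_Q\chi(u+v)\,\mathcal G^*\widetilde f=-\int_Q\chi'(u+v)\widetilde f+\int_0^\infty\chi'(\rho)\bigl((1-r_1)\widetilde f(0,\rho)+(1-r_2)\widetilde f(\rho,0)\bigr)\dd\rho.
\]
Choose $0\le\chi\le1$, equal to $1$ on $[\varepsilon,1/\varepsilon]$, with $\int|\chi'|=2$. By Lemma~\ref{lem:prop}, the right-hand side tends to $0$ with $\varepsilon$. As $\varpi>0$ and $\Phi''<0$, we conclude that $D\omega=0$. So $\omega$ depends only on $\rho$. The equation $\mathcal G^*(\omega\varpi)=0$ then reduces to $\varpi\,\omega'(\rho)=0$, and $\omega$ is constant.
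\end{proof}

\end{document}
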